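\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Ind}{Ind}
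\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\ProCoh}{ProCoh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title[Clifford algebras, Rees algebras and $p$-adic local Langlands]{Clifford algebras, Rees algebras and the categorical $p$-adic local Langlands correspondence for $\GL_2(\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\geq 5$, Johansson, Newton and Wang-Erickson embedded the derived category of locally admissible representations of $\GL_2(\Qp)$ in the Ind-coherent sheaves on a stack of Galois representations. We give a short proof of their theorem, starting as they do from Pa\v{s}k\={u}nas's description of the blocks. One calculation with binary forms handles all blocks except the Steinberg blocks. For those, the stack is given by a Rees algebra, and the required endomorphism ring can be read off from three fractional ideals.
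\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof of the main theorem of \cite{JNW}, which expresses the $p$-adic local Langlands correspondence for $\GL_2(\Qp)$ as an embedding of categories. We fix a prime $p\geq 5$.

\subsection{The embedding theorem}

Categorical forms of the local Langlands correspondence predict that the representations of a $p$-adic group form a full subcategory of a category of sheaves on a stack of parameters. Here the group is $G=\GL_2(\Qp)$, and the parameters are representations of $\Gamma=\Gal(\ol{\mathbb{Q}}_p/\Qp)$.

Let $\oo$ be the ring of integers of a finite extension of $\Qp$, with uniformizer $\varpi$ and residue field $\F$. Fix a smooth character $\zeta:\Qp^\times\to\oo^\times$ and put $\psi=\zeta\varepsilon$, where $\varepsilon$ is the cyclotomic character. Write $\Mod^{lfin}_{G,\zeta}(\oo)$ for the category of smooth $\oo[G]$-modules which are locally of finite length and have central character $\zeta$. Write $\fX_\psi$ for the algebraized stack of two-dimensional representations of $\Gamma$ with determinant $\psi$, whose definition is recalled in \S\ref{subsec:def}.

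\begin{theorem}[{\cite[Thm.~1.1.1]{JNW}}]\label{thm:intro}
The unbounded derived $\infty$-category $\D(\Mod^{lfin}_{G,\zeta}(\oo))$ admits a fully faithful exact functor to $\IndCoh(\fX_\psi)$.
\end{theorem}

We prove the more precise form \cite[Thm.~5.1.1]{JNW}, which includes adjoints and a dual embedding, as Theorem~\ref{thm:main}. All blocks are treated over the given ring $\oo$, including those with no absolutely irreducible member.

\subsection{The proof}

The overall strategy is the Morita-theoretic one of \cite{JNW}. Both categories are products indexed by residual pseudorepresentations. Fix one, with pseudodeformation ring $R$, Cayley--Hamilton algebra $E$ and stack $\fX$. Pa\v{s}k\={u}nas \cite{Pas} identifies the corresponding block with the discrete modules over a finite $R$-algebra $\Lambda$. The problem is then to find a coherent sheaf on $\fX$ with endomorphism ring $\Lambda$ and no higher self-extensions. In \cite[\S3]{JNW} this is solved by four separate calculations, two of which are long. We replace them by the following two arguments.

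\emph{Outside the Steinberg case, $\Lambda=E$ is the Clifford algebra of a binary quadratic form.} The stack then classifies pairs of trace zero matrices $U,V$ with prescribed values of $U^2$, $V^2$ and $UV+VU$. Passing to an associated graded ring sets the three values to zero, and the Clebsch--Gordan sequence then shows that the universal bundle has the required properties (Theorem~\ref{thm:clifford}). The argument works over any Noetherian $\Z[1/2]$-algebra, and does not distinguish between the supersingular, generic and scalar blocks. For the scalar block, it removes the use of the theorems of Donkin, Procesi and van der Kallen, the comparison with the character variety of a free group, and the integrality calculation in \cite[\S3.3]{JNW}.

\emph{In the Steinberg case, $\fX$ is given by the extended Rees algebra of the reducibility ideal $\rr\subset R$.} We deduce this from Pa\v{s}k\={u}nas's presentation of $R$ and the dimension of one Galois cohomology group with coefficients in the dual numbers (Proposition~\ref{prop:B}). This replaces the construction of a universal family from a Demushkin presentation, the $A_\infty$-deformation theory and the coherent completeness theorem used in \cite[\S3.4]{JNW}. The sheaf we need is then dual to a sum of three fractional ideals. Maps between these are elements of the fraction field of $R$ and compose by multiplication, so there is no multiplication table to compute.

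The results on blocks and deformation rings that we quote are collected in Theorems~\ref{thm:rings} and~\ref{thm:blocks} and in the first sentence of the proof of Lemma~\ref{lem:dim}. They are due to Pa\v{s}k\={u}nas, they are also the starting point of \cite{JNW}, and they say nothing about sheaves on $\fX$. No result proved in \cite{JNW} is used.

\subsection{The hypothesis on $p$}

We need $p\geq5$ in order to quote \cite{Pas}. We also use two consequences directly: the mod $p$ cyclotomic character has order greater than $2$, and $\PGL_2(\Qp)$ has no element of order $p$.

\subsection{Relation to other work}

The sheaves that we obtain are those found in \cite{JNW} (Remark~\ref{rem:same}), and the degree argument in Proposition~\ref{prop:ext} is dual to one in \cite[\S3.5]{JNW}. Our \S\ref{subsec:cat} is a condensed form of \cite[\S4.2]{JNW}.

Dotto, Emerton and Gee \cite{DEG} have extended the embedding to all smooth representations, using \cite{JNW} as an input. Dowd \cite{Dowd} has extended Theorem~\ref{thm:intro} to $p=3$, a case we do not treat. He identifies the endomorphism ring in the Steinberg case without a presentation, by working in a matrix algebra over the fraction field of $R$ and using depth estimates. He notes that this also applies for $p\geq5$, where he draws the matrix embedding from \cite[Lem.~3.6.18]{DEG} and the depth estimates from the presentations in \cite{JNW}. For the scalar block he relies on the argument of \cite{JNW}. In particular, the passage to the fraction field in our Lemma~\ref{lem:order} is not new.

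The link between generic $2\times2$ matrices and Clifford algebras is classical \cite{Pro,LeB}, and degeneration to the null cone is a method of Kostant \cite{Kos}. The filtration by binary forms in \S\ref{subsec:clifford} is an explicit good filtration; the general theory of such filtrations is what gives the vanishing of $\Ext$ groups in \cite[\S3.3]{JNW}.

\subsection{Outline}

Section~\ref{sec:CH} concerns arbitrary Cayley--Hamilton algebras and contains the Clifford calculation. Section~\ref{sec:galois} specializes to $\Gamma$ and constructs the sheaves. Section~\ref{sec:rep} recalls the blocks and sets up the Morita theory, and Section~\ref{sec:proof} concludes.

\subsection*{Notation and conventions}

We write $\omega$ for the reduction of $\varepsilon$, and normalize class field theory as in \cite{Pas}. Gradings are shifted by the rule $M(n)_k=M_{n+k}$.

Each stack $\fX$ that we work with is the quotient of a Noetherian affine scheme by $\SL_2$ or $\mathbb{G}_m$. Thus $\QCoh(\fX)$ is a category of equivariant modules, in which $\Ext_\fX$ is computed. The $\oo_\fX$-linear dual of a sheaf $X$ is $X^*$. We let $\D^b_{coh}(\fX)\subset\D(\QCoh(\fX))$ consist of the complexes with bounded coherent cohomology, and put $\IndCoh(\fX)=\Ind\D^b_{coh}(\fX)$. For a disjoint union of such stacks, $\IndCoh$ is the product over the components. If $\fX$ lies over a local ring $(R,\m)$, then $\D^b_{coh,\m}(\fX)$ is the subcategory where the cohomology is killed by a power of $\m$. Its Ind- and Pro-completions are $\IndCoh_\m(\fX)$ and $\ProCoh_\m(\fX)$. For a finite $R$-algebra $\Lambda$, the category of $\m$-power torsion left $\Lambda$-modules is $\LMod_{disc}(\Lambda)$.

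\section{Stacks of representations of Cayley--Hamilton algebras}\label{sec:CH}

In this section $R$ is any commutative Noetherian ring in which $2$ is invertible.

\subsection{Generalities}

Let $E$ be a Cayley--Hamilton algebra of degree two \cite[\S1]{Che} which is finite over $R$. Every $x\in E$ satisfies $x^2-\tr(x)x+\det(x)=0$, and $2\det(x)=\tr(x)^2-\tr(x^2)$. For a commutative $R$-algebra $R'$, an $R$-algebra map $E\to M_2(R')$ is called \emph{compatible} if it preserves determinants, or equivalently traces. Compatible maps are represented by an $R$-algebra $A$ of finite type, and
\[
\Rep(E):=[\Spec A/\SL_2].
\]
This stack carries the universal bundle $\cV=A^2$, with its left action of $E$, and
\[
\Ext^i(\cV,\cV)=H^i(\SL_2,M_2(A)).
\]

\subsection{Clifford algebras}\label{subsec:clifford}

We say that $E$ is \emph{Clifford} if it has an $R$-basis $1,u,v,uv$ with $\tr u=\tr v=0$.

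\begin{theorem}\label{thm:clifford}
If $E$ is Clifford, then $E\to\End(\cV)$ is an isomorphism and $\Ext^i(\cV,\cV)=0$ for $i>0$. Moreover, $A$ is a free $R$-module.
\end{theorem}

Let $W_j$ be the $\SL_2$-module of binary forms of degree $j$ over $R$, with $W_{-1}=0$. We use two standard facts. First, regard $W_a\otimes W_b$ as the forms of bidegree $(a,b)$ in two column vectors $x,y$. Put $x^\perp=(x_2,-x_1)$ and $\delta=x^\perp y=x_2y_1-x_1y_2$. Setting $y=x$ gives the exact Clebsch--Gordan sequence
\begin{equation}\label{eq:CG}
0\to W_{a-1}\otimes W_{b-1}\xrightarrow{\ \delta\ }W_a\otimes W_b\to W_{a+b}\to0.
\end{equation}
Indeed, $\delta$ is a nonzerodivisor, and monomials with the same image are congruent modulo $\delta$. Second,
\begin{equation}\label{eq:kempf}
H^i(\SL_2,W_j)=\begin{cases}R&\text{if }i=j=0,\\0&\text{otherwise;}\end{cases}
\end{equation}
see \cite[II.4.13]{Jan}.\footnote{The usual proof works over any ring. Since $H^1(\mathbb{P}^1,\oo(j))=0$, the left side is the cohomology of a Borel subgroup with coefficients in the weight $j$. This is computed by the weight zero part of the Hochschild complex of the unipotent radical. In that complex the constant cochains have weight $j$, and all other weights are larger.}

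\begin{proof}[Proof of Theorem~\ref{thm:clifford}]
By the Cayley--Hamilton identity for $u$, $v$ and $u+v$, we have
\[
u^2=t_1,\qquad v^2=t_2,\qquad uv+vu=t_3
\]
with $t_i\in R$. These relations present $E$, since the algebra they define is spanned by $1,u,v,uv$. A compatible representation is therefore a pair of trace zero matrices satisfying the same relations: their product automatically has trace $t_3=\tr(uv)$. Let $P$ be the polynomial ring over $R$ on the entries of two generic trace zero matrices $U,V$. The matrices $U^2$, $V^2$ and $UV+VU$ are scalar, equal to quadratic forms $q_1,q_2,q_3\in P$, and
\[
A=P/(q_1-t_1,\ q_2-t_2,\ q_3-t_3).
\]
We first treat the ring $N=P/(q_1,q_2,q_3)$, which is bigraded by the degrees in $U$ and $V$.

\emph{Step 1: the structure of $N$.} The ring $R[a,b,c]/(a^2+bc)$ is the ring of binary forms of even degree. Hence the equivariant substitution $U=xx^\perp$, $V=yy^\perp$ gives
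\[
P/(q_1,q_2)=\bigoplus_{m,n\geq0}W_{2m}\otimes W_{2n},\qquad UV=\delta\,xy^\perp,\qquad q_3=\tr(UV)=-\delta^2.
\]
In particular $q_1,q_2,q_3$ is a regular sequence. If $mn=0$, then $N_{m,n}=W_{2m+2n}$. Otherwise, two applications of \eqref{eq:CG} give an exact sequence
\[
0\to W_{2m+2n-2}\to N_{m,n}\to W_{2m+2n}\to0.
\]

\emph{Step 2: the cohomology of $M_2(N)$.} We have $M_2(R)\cong W_1\otimes W_1$. By \eqref{eq:CG}, the module $W_j\otimes M_2(R)$ is filtered by modules $W_k$, among which $W_0$ occurs once if $j\in\{0,2\}$ and does not occur otherwise. By \eqref{eq:kempf} and Step~1, it follows that $N_{m,n}\otimes M_2(R)$ has no higher cohomology, and that its invariants are free of rank one if $m,n\leq1$ and zero otherwise. The invariants $1,U,V,UV$ lie in these four bidegrees. The formulas of Step~1 show that each of them is nonzero in $M_2(N)$ modulo every maximal ideal of $R$. So they form a basis of $M_2(N)^{\SL_2}$.

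\emph{Step 3: from $N$ to $A$.} Filter $A$ by total degree. The leading forms $q_i$ of its defining equations are a regular sequence, so $\gr A=N$. Thus $A$ is free over $R$. By Step~2 and induction on $d$, the module $M_2(A_{\leq d})$ has no higher cohomology. Hence neither does $M_2(A)$, and $\gr\bigl(M_2(A)^{\SL_2}\bigr)=M_2(N)^{\SL_2}$. Therefore $1,U,V,UV$ is a basis of $M_2(A)^{\SL_2}$, and it is the image of the given basis of $E$.
\end{proof}

\subsection{Generalized matrix algebras}\label{subsec:GMA}

Suppose instead that $E=\left(\begin{smallmatrix}R&B\\C&R\end{smallmatrix}\right)$ is a generalized matrix algebra \cite[\S1.3]{BC}. For $b\in B$ and $c\in C$, the products $bc$ and $cb$ in $E$ define the same element of $R$. Put
\[
S=\Sym_R(B\oplus C)/(b\otimes c-bc : b\in B,\ c\in C),
\]
with $B$ in degree $2$ and $C$ in degree $-2$. Then $\Rep(E)=[\Spec S/\mathbb{G}_m]$; compare \cite[Prop.~2.24]{WE}. Indeed, the two diagonal idempotents have trace one, so they split a compatible representation with trivialized determinant as $\mathcal{L}\oplus\mathcal{L}^{-1}$ for a line bundle $\mathcal{L}$. Once $\mathcal{L}$ is trivialized, the representation amounts to linear forms on $B$ and $C$ which respect the product. Quasicoherent sheaves on $\Rep(E)$ are thus graded $S$-modules, and for coherent sheaves $M,M'$ we have $\Ext^i_{\Rep(E)}(M,M')=\Ext^i_S(M,M')_0$.

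\section{Stacks of Galois representations}\label{sec:galois}

\subsection{Deformation rings}\label{subsec:def}

Let $D$ be a residual pseudorepresentation with determinant $\psi$, that is, a $\Gal(\ol\F/\F)$-orbit of semisimple representations $\ol\rho:\Gamma\to\GL_2(\ol\F)$ with determinant $\psi\bmod\varpi$. Let $(R,\m)$ be its pseudodeformation ring with determinant $\psi$, and let $E$ be the Cayley--Hamilton quotient of $R\lb\Gamma\rb$. It is finite over $R$ \cite[Prop.~3.6]{WE}, and so is spanned by the image of $\Gamma$. Put $\fX=\Rep(E)$. By definition, $\fX_\psi$ is the disjoint union of these stacks over all $D$.

The residue field of $R$ is the field of definition of $D$. Replacing $\oo$ by its unramified extension with this residue field changes none of $R$, $E$ and $\fX$. In this section we therefore assume that $\ol\rho$ is defined over $\F$. It then has one of five types:
\begin{enumerate}
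\item absolutely irreducible;
\item $\chi_1\oplus\chi_2$ with $\chi_1\chi_2^{-1}\neq1,\omega^{\pm1}$;
\item $\chi\oplus\chi$;
\item $\chi\omega\oplus\chi$, which we call the \emph{Steinberg} type;
\item irreducible, but not absolutely irreducible.
\end{enumerate}
Types (3) and (4) are the non-generic cases I and II of \cite{Pas,JNW}. Type (5) becomes type (2) over the unramified quadratic extension $\oo'$ of $\oo$. This is because Galois conjugation inverts the ratio of the two distinct characters, whereas it fixes $\omega^{\pm1}$ and $\omega^2\neq1$. The formation of $R$ and $E$ commutes with $-\otimes_\oo\oo'$.

In types (2) and (4), write $\ol\rho=\chi_1\oplus\chi_2$ in the order listed. Then $E=\left(\begin{smallmatrix}R&B\\C&R\end{smallmatrix}\right)$ is a generalized matrix algebra \cite[Thm.~2.22]{Che}, and $\rr=BC$ is the \emph{reducibility ideal}. Write $\rho_{ij}$ for the four coordinates on $E$. Modulo $\rr$, the coordinates $\rho_{11},\rho_{22}$ restrict to characters $\wt\chi_1,\wt\chi_2$ of $\Gamma$ with product $\psi$. They identify $R/\rr$ with the deformation ring of $\chi_1$ \cite[Prop.~1.5.1]{BC}, which is a power series ring in two variables over $\oo$. In particular, $\rr$ is also the ideal of the reducible points of characteristic zero.

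\begin{theorem}[Pa\v{s}k\={u}nas]\label{thm:rings}
\leavevmode
\begin{enumerate}
\item[(a)] In types (1)--(3), $R$ is a power series ring in three variables over $\oo$.
\item[(b)] In type (3), $E$ has an $R$-basis $1,u,v,uv-vu$ with $\tr u=\tr v=0$.
\item[(c)] In type (4), $R=\oo\lb c_0,c_1,d_0,d_1\rb/(c_0d_1-c_1d_0)$ and $\rr=(c_0,c_1)$.
\end{enumerate}
\end{theorem}

For (a), see \cite[\S6, Prop.~B.17, Cor.~9.13]{Pas}. For (b), see \cite[Cors.~A.3, A.4, 9.25]{Pas}. For (c), see \cite[Lem.~10.93, Cors.~B.5, B.6, B.16]{Pas}.

We also use the easy half of \cite[Thm.~1.5.5]{BC}.

\begin{lemma}\label{lem:BC}
In types (2) and (4), let $R'$ be a finite quotient of $R/\rr$. Then $\Hom_R(B,R')$ injects into $H^1(\Gamma,R'(\wt\chi_1\wt\chi_2^{-1}))$, and $\Hom_R(C,R')$ injects into $H^1(\Gamma,R'(\wt\chi_2\wt\chi_1^{-1}))$.
\end{lemma}

\begin{proof}
Send $f:B\to R'$ to the cocycle $g\mapsto f(\rho_{12}(g))\wt\chi_2(g)^{-1}$. If this is a coboundary, then $f\circ\rho_{12}=\lambda(\rho_{11}-\rho_{22})$ on $\Gamma$ for some $\lambda\in R'$. The same identity then holds on $E$, and restricting it to $B$ gives $f=0$. The case of $C$ is symmetric.
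\end{proof}

For a character $\eta\neq1$ over $\F$, the group $H^1(\Gamma,\eta)$ has dimension $2$ if $\eta=\omega$ and dimension $1$ otherwise. Taking $R'=\F$, we see that $C$ is cyclic in both types, that $B$ is cyclic in type (2), and that $B$ is generated by two elements in type (4).

\subsection{The non-Steinberg cases}

\begin{proposition}\label{prop:isclifford}
If $D$ is not of Steinberg type, then $E$ is Clifford.
\end{proposition}

\begin{proof}
In types (1) and (2) we have $E=\left(\begin{smallmatrix}R&Rb\\Rc&R\end{smallmatrix}\right)$ with $Rb$ and $Rc$ free of rank one. In type (1) this holds because $E=M_2(R)$ \cite[Thm.~2.22]{Che}. In type (2), the ring $R$ is a domain, and $bc\neq0$ because $\dim R/\rr<\dim R$. In both types, take
\[
u=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad v=\begin{pmatrix}0&b\\c&0\end{pmatrix},\qquad\text{so that}\qquad uv=\begin{pmatrix}0&b\\-c&0\end{pmatrix}.
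\]
In type (3), use Theorem~\ref{thm:rings}(b) and the fact that $uv+vu\in R$.

In type (5), $E\otimes_\oo\oo'$ is Clifford, so $E$ is free of rank four. For trace zero elements $u,v$ of $E/\m E$, the determinant of $(1,u,v,uv)$ is a polynomial of degree at most two in each coordinate of $(u,v)$. It takes a nonzero value over an extension of $\F$. As $|\F|>2$, it takes one over $\F$. Trace zero lifts of such a pair give the required basis.
\end{proof}

\subsection{The Steinberg case}

For the rest of this section $D$ has type (4). The ring $R$ is a normal domain, being a hypersurface which is regular in codimension one. Let $K$ be its fraction field. We need two facts about $\rr$, the first of which is that
\begin{equation}\label{eq:syz}
\text{the relations between $c_0$ and $c_1$ are generated by $r=(c_1,-c_0)$ and $s=(d_1,-d_0)$.}
\end{equation}
Indeed, if $xc_0+yc_1=z(c_0d_1-c_1d_0)$ in the power series ring, then $(x,y)-zs$ is a multiple of $r$. It follows that $yc_1\in c_0R$ if and only if $y\in(c_0,d_0)$. This gives the second fact:
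\begin{equation}\label{eq:inverse}
\rr^{-1}:=\{x\in K: x\rr\subset R\}=R+R\,\frac{d_0}{c_0}.
\end{equation}

Fix a generator $c$ of $C$. Since $Bc=\rr\neq0$, the module $C$ is free on $c$.

\begin{proposition}\label{prop:B}
The surjection $B\to\rr$, $b\mapsto bc$, is an isomorphism.
\end{proposition}

\begin{proof}
Choose $b_i\in B$ with $b_ic=c_i$. The module $B$ has two generators and $\rr$ needs two, so $b_0,b_1$ generate $B$. Their module of relations $M$ is contained in $Rr+Rs$ by \eqref{eq:syz}. It contains $r$, because $b_0(cb_1)=(b_0c)b_1$. We must show that it contains $s$.

If not, then $M\subset Rr+\m s$. Choose an $\oo$-algebra surjection $R/\rr\to R'=\F[\epsilon]/(\epsilon^2)$. The image of $M$ in $R'\oplus R'$ is zero, so $\Hom_R(B,R')$ has dimension $4$ over $\F$.

On the other hand, the deformation $\wt\chi_1$ over $R'$ is nonconstant. As $p$ is odd, $\eta=\wt\chi_1\wt\chi_2^{-1}=\wt\chi_1^{\,2}\psi^{-1}$ is a nonconstant deformation of $\omega$. Thus $H^0(\Gamma,R'(\eta))=0$, and $H^2(\Gamma,R'(\eta))$ is dual to $H^0(\Gamma,R'(\omega\eta^{-1}))=\epsilon R'$. By the Euler characteristic formula, $H^1(\Gamma,R'(\eta))$ has dimension $2+1=3$. This contradicts Lemma~\ref{lem:BC}.
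\end{proof}

\begin{corollary}\label{cor:rees}
We have $\fX=[\Spec S/\mathbb{G}_m]$, where
\[
S=R[c,\rr c^{-1}]\subset K[c^{\pm1}],\qquad\deg c=-2.
\]
The ring $S$ is Gorenstein. With $b_i=c_ic^{-1}$, it is flat over the non-negatively graded ring $S^+=\oo[d_0,d_1,b_0,b_1]/(d_1b_0-d_0b_1)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:B} and \eqref{eq:syz}, the ring of \S\ref{subsec:GMA} is
\[
S=\oo\lb c_0,c_1,d_0,d_1\rb[b_0,b_1,c]/(c_0-b_0c,\ c_1-b_1c,\ d_1b_0-d_0b_1);
\]
the relations $c_1b_0=c_0b_1$ and $c_0d_1=c_1d_0$ follow from the three shown. Over the polynomial ring $\oo[c_0,c_1,d_0,d_1]$, the same three equations form a regular sequence and define $S^+[c]$. Completion is flat, so $S$ is a complete intersection and is flat over $S^+[c]$. In particular $c$ is a nonzerodivisor, and $S$ embeds in $S[c^{-1}]=R[c^{\pm1}]$ with the stated image.
\end{proof}

\subsection{Coherent sheaves in the Steinberg case}\label{subsec:sheaves}

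Consider the graded fractional ideals
\[
Y_1=S,\qquad Y_2=c^{-1}S,\qquad Y_3=\rr c^{-1}S=(b_0,b_1),
\]
and view $Y=Y_1\oplus Y_2\oplus Y_3$ as a module of row vectors.

\begin{proposition}\label{prop:end}
Right multiplication identifies $\End_\fX(Y)^{op}$ with
\[
\Lambda_{\mathrm{St}}:=\begin{pmatrix}R&R&\rr\\ \rr&R&\rr\\ R&\rr^{-1}&R\end{pmatrix}\subset M_3(K).
\]
\end{proposition}

\begin{proof}
Each $Y_i\otimes_RK$ equals $K[c^{\pm1}]$, so $\Hom_\fX(Y_i,Y_j)=\{x\in K:xY_i\subset Y_j\}$. We claim that this is the $(i,j)$ entry above. The module $Y_1$ is generated by $1$, and the degree $0$ parts of $Y_1,Y_2,Y_3$ are $R,R,\rr$. This gives the first row. The module $Y_2$ is generated by $c^{-1}$, and the degree $2$ parts are $\rr c^{-1},Rc^{-1},\rr c^{-1}$. This gives the second row. Finally $Y_3=\rr Y_2$, so $x$ lies in the $(3,j)$ entry if and only if $x\rr$ lies in the $(2,j)$ entry. This gives the third row, since $\{x:x\rr\subset\rr\}=R$ by normality.
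\end{proof}

\begin{proposition}\label{prop:ext}
The sheaf $Y$ is maximal Cohen--Macaulay, and $\Ext^i_\fX(Y,Y)=0$ for $i>0$.
\end{proposition}

\begin{proof}
The modules $Y_1$ and $Y_2$ are free, so only extensions out of $I=Y_3$ matter. The quotient $S/I=\oo\lb d_0,d_1\rb[c]$ is a regular domain. The prime $I$ has height one, as it is generated by $b_0$ after inverting $d_0$. Hence $I$ is maximal Cohen--Macaulay. Since $S$ is Gorenstein, $\Ext^i_S(I,S)=0$ for $i>0$. This deals with the targets $Y_1$ and $Y_2$.

By flatness, $I$ is the base change of the ideal $(b_0,b_1)$ of $S^+$. So $I$ has a graded free resolution with all generators in degrees $\geq2$. But $S/I$ lies in degrees $\leq0$, so $\Ext^i_\fX(I,S/I)=0$ for all $i\geq0$. Therefore $\Ext^i_\fX(I,I)=\Ext^i_\fX(I,S)=0$ for $i>0$.
\end{proof}

\section{Representation-theoretic preliminaries}\label{sec:rep}

\subsection{The blocks}\label{subsec:blocks}

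The category $\Mod^{lfin}_{G,\zeta}(\oo)$ is the product of its blocks $\cC_\fB$, and these are indexed by the residual pseudorepresentations $D$ \cite[\S\S5.2--5.5]{Pas}. Suppose that $D$ has field of definition $\F_1$, and let $\oo_1/\oo$ be the unramified extension with this residue field. Over $\oo_1$, the block splits into blocks which are permuted simply transitively by $\Gal(\F_1/\F)$. By Galois descent, restriction of scalars identifies any one of them with $\cC_\fB$. So on this side, too, we may assume that $\F_1=\F$, and speak of types (1)--(5).

In type (4) we twist so that $\zeta$ and $\chi$ are trivial. Let $\wt P_1,\wt P_2,\wt P_3$ be the Pontryagin duals of injective envelopes of the principal series induced from $\omega\otimes\omega^{-1}$, the Steinberg representation and the trivial representation, in this order. Put $\wt E=\End(\wt P_1\oplus\wt P_2\oplus\wt P_3)$ and $\wt E_{ij}=\Hom(\wt P_j,\wt P_i)$.

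\begin{theorem}[Pa\v{s}k\={u}nas]\label{thm:blocks}
In types (1)--(3), the map $\oo\lb\Gamma\rb\to E$ is surjective, and Colmez's functor $\mathbf{V}$ is an equivalence $\cC_\fB\cong\LMod_{disc}(E)$.

In type (4), $\wt E$ is a finite $R$-algebra and $\cC_\fB\cong\LMod_{disc}(\wt E)$. There are elements $\varphi_{12}\in\wt E_{12}$, $\varphi_{31}\in\wt E_{31}$ and $\beta\in\wt E_{32}$ with the following properties.
\begin{enumerate}
\item[(a)] The $R$-modules $\wt E_{ii}$, $\wt E_{12}$ and $\wt E_{31}$ are free on the identity, $\varphi_{12}$ and $\varphi_{31}$ respectively.
\item[(b)] Left multiplication by $\varphi_{12}$ gives isomorphisms $\wt E_{21}\cong\rr\wt E_{11}$ and $\wt E_{23}\cong\wt E_{13}$. Left multiplication by $\varphi_{31}$ gives an isomorphism $\wt E_{13}\cong\rr\wt E_{33}$.
\item[(c)] The $R$-module $\wt E_{32}$ is presented by the generators $\varphi_{31}\varphi_{12}$ and $\beta$ and the relations $c_i\beta=d_i\varphi_{31}\varphi_{12}$ for $i=0,1$.
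\end{enumerate}
\end{theorem}

The first assertion comes from \cite[\S\S6, 8, 9]{Pas}. For this uniform formulation see \cite[Thm.~1.4, \S1.1, Prop.~3.1]{PT}.\footnote{That reference uses the $\oo$-torsion free quotient of $E$, which is $E$ itself by Theorem~\ref{thm:rings}(a) and Proposition~\ref{prop:isclifford}. It is phrased in terms of the compact modules $\mathbf{V}(\sigma)^\vee(\psi)$. One translates by Pontryagin duality and the anti-involution $x\mapsto\tr(x)-x$ of $E$, which sends $g\in\Gamma$ to $\psi(g)g^{-1}$.} In type (4), the equivalence is Gabriel's \cite{Gab}, and the finite $R$-algebra structure is \cite[Thm.~10.87, Lem.~10.90]{Pas}. Parts (a) and (b) are \cite[Cor.~10.78, Lem.~10.74, (246)]{Pas}. Part (c) is \cite[Lem.~10.92, (248)]{Pas}, with a misprint corrected as in \cite[\S5.5]{JNW}.

The equivalence $\cC_\fB\cong\LMod_{disc}(E)$ also holds in type (5). Indeed, on either side an object over $\oo$ is an object over $\oo'$ with a semilinear action of $\Gal(\oo'/\oo)$. The functor $\mathbf{V}$ does not depend on the coefficient ring, so it respects such actions.

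\begin{lemma}\label{lem:order}
In type (4), the $R$-algebras $\wt E$ and $\Lambda_{\mathrm{St}}$ are isomorphic.
\end{lemma}

\begin{proof}
Apply to \eqref{eq:syz} the automorphism of $R$ that exchanges $c_1$ and $d_0$. Together with (c), this shows that $\wt E_{32}$ is isomorphic to the ideal $(c_0,d_0)$. By (a) and (b), the other $\wt E_{ij}$ are also torsion free of rank one. Hence $\wt E$ embeds in $\wt E\otimes_RK$.

By (b), the maps $\varphi_{12}$ and $\varphi_{31}$ have right inverses over $K$. These are two-sided inverses, because each $\wt E_{ii}\otimes_RK$ is a field. So there is an isomorphism $\wt E\otimes_RK\cong M_3(K)$ which takes $\varphi_{12}$ and $\varphi_{31}$ to the matrix units $e_{12}$ and $e_{31}$. Now (a) gives the five entries $R$ of $\Lambda_{\mathrm{St}}$, and (b) gives the three entries $\rr$. By (c) and \eqref{eq:inverse}, the last entry is $R+R\,d_0/c_0=\rr^{-1}$.
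\end{proof}

The following bound is standard, and holds for all blocks at once.

\begin{lemma}\label{lem:dim}
In $\Mod^{lfin}_{G,\zeta}(\oo)$ we have $\Ext^i(\sigma,\tau)=0$ for all $\sigma,\tau$ and all $i>5$.
\end{lemma}

\begin{proof}
Injective objects of this category remain injective among all smooth $\oo$-torsion representations with central character $\zeta$ \cite[Cor.~5.18]{Pas}. So we may compute in the larger category. Let $Z$ be the center of $G$, and let $H_0,H_1$ be the stabilizers of a vertex and of an unoriented edge of the Bruhat--Tits tree. The chain complex of the tree gives an exact sequence of compact inductions
\[
0\to\ind_{H_1}^G(\sigma\otimes\mathrm{sgn})\to\ind_{H_0}^G\sigma\to\sigma\to0.
\]
By Frobenius reciprocity, it suffices to show that $\tau$ has injective dimension at most $4$ as a smooth $H_j$-representation with central character $\zeta$. This can be tested against finite representations $\sigma'$, for which there is a spectral sequence
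\[
H^a(H_j/Z,\Ext^b_\oo(\sigma',\tau))\Longrightarrow\Ext^{a+b}_{H_j,\zeta}(\sigma',\tau).
\]
The compact $p$-adic Lie group $H_j/Z$ has dimension $3$ and no element of order $p$, so its $p$-cohomological dimension is $3$ \cite{Laz,Ser}. Thus only $a\leq3$ and $b\leq1$ contribute.
\end{proof}

\subsection{Morita theory}\label{subsec:cat}

Let $\Lambda$ be a finite $R$-algebra such that $\cC=\LMod_{disc}(\Lambda)$ has finite homological dimension. Let $\D_{fin}(\Lambda)\subset\D(\Lambda)$ consist of the complexes whose total cohomology is a finite set.

\begin{lemma}\label{lem:ind}
The ring $\Lambda$ has finite left and right global dimension, and $\D(\cC)=\Ind\D_{fin}(\Lambda)$.
\end{lemma}

\begin{proof}
By Baer's criterion and the Artin--Rees lemma, injective objects of $\cC$ are injective $\Lambda$-modules. So $\Ext^i_\Lambda$ vanishes on pairs of simple modules for large $i$. As $\Lambda$ is Noetherian and semiperfect, minimal projective resolutions show that its global dimension is finite on both sides.

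In a Grothendieck category of finite homological dimension, acyclic complexes of injectives are contractible, and hence every complex of injectives is K-injective. Applying this to $\cC$ and to the category of all $\Lambda$-modules, we find that $\D(\cC)\to\D(\Lambda)$ is fully faithful. It also preserves direct sums. Finite modules are perfect over $\Lambda$, and are therefore compact in $\D(\cC)$. They generate $\D(\cC)$, because every cocycle in a complex in $\cC$ spans a finite submodule. The thick subcategory that they generate is $\D_{fin}(\Lambda)$.
\end{proof}

\begin{lemma}\label{lem:morita}
Let $\Lambda'$ be $\Lambda$ or $\Lambda^{op}$. Let $M$ be a coherent sheaf on $\fX$ such that $\End_\fX(M)^{op}\cong\Lambda'$ as $R$-algebras and $\Ext^i_\fX(M,M)=0$ for $i>0$. Then $M\otimes^L_{\Lambda'}-$ is a fully faithful exact functor $\D_{fin}(\Lambda')\to\D^b_{coh,\m}(\fX)$.
\end{lemma}

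\begin{proof}
On bounded complexes of finitely generated projective modules, $P_\bullet\mapsto M\otimes_{\Lambda'}P_\bullet$ defines an exact functor $\Perf(\Lambda')\to\D^b_{coh}(\fX)$. By hypothesis it is bijective on $\Hom(\Lambda',\Lambda'[i])$ for all $i$. Since $\Lambda'$ generates $\Perf(\Lambda')$ under shifts, cones and retracts, the functor is fully faithful. By Lemma~\ref{lem:ind}, $\D_{fin}(\Lambda')\subset\Perf(\Lambda')$. If $P_\bullet$ lies in this subcategory, it becomes contractible on inverting any element of $\m$, and so does $M\otimes_{\Lambda'}P_\bullet$.
\end{proof}

\section{The correspondence as an embedding of categories}\label{sec:proof}

\subsection{The main theorem}

Fix a block $\fB$, with associated $R$, $E$ and $\fX$. Let $\mathfrak{C}_\fB$ be the category Pontryagin dual to $\cC_\fB$, so that $\D(\mathfrak{C}_\fB)=\D(\cC_\fB)^{op}$. With $Y$ as in \S\ref{subsec:sheaves}, put
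\[
(\Lambda,X)=\begin{cases}(\Lambda_{\mathrm{St}},\,Y(1)^*)&\text{if $\fB$ has Steinberg type,}\\(E,\,\cV)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
There are fully faithful exact functors
\[
F_{disc}:\D(\cC_\fB)\to\IndCoh_\m(\fX),\qquad F_{cpt}:\D(\mathfrak{C}_\fB)\to\ProCoh_\m(\fX),
\]
induced by $X^*\otimes^L_\Lambda-$ and by $-\otimes^L_\Lambda X$. The first preserves colimits and compact objects, and has a right adjoint which preserves colimits. The second preserves limits and cocompact objects, and has a left adjoint which preserves limits.
\end{theorem}

\begin{proof}
By \S\ref{subsec:blocks}, $\cC_\fB\cong\LMod_{disc}(\Lambda)$, and this category has finite homological dimension. Lemma~\ref{lem:ind} and Pontryagin duality therefore give
\[
\D(\cC_\fB)=\Ind\D_{fin}(\Lambda),\qquad\D(\mathfrak{C}_\fB)=\Pro\D_{fin}(\Lambda^{op}).
\]

We have $\End_\fX(X)=\Lambda=\End_\fX(X^*)^{op}$, and neither $X$ nor $X^*$ has higher self-extensions. Outside the Steinberg case, this follows from Proposition~\ref{prop:isclifford} and Theorem~\ref{thm:clifford}. In the Steinberg case, it follows from Propositions~\ref{prop:end} and~\ref{prop:ext}. Here we use that $S$ is Gorenstein, so that derived duality is an anti-equivalence of $\D^b_{coh}(\fX)$ which agrees with $(-)^*$ on maximal Cohen--Macaulay sheaves.

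Apply Lemma~\ref{lem:morita} to $X^*$ and to $X$, and take Ind- and Pro-completions respectively. This gives the two fully faithful functors \cite[Prop.~5.3.5.11]{Lur}. By construction $F_{disc}$ preserves colimits and compact objects. It therefore has a right adjoint \cite[Cor.~5.5.2.9]{Lur}, which is exact and preserves filtered colimits, hence all colimits. The same argument in the opposite categories applies to $F_{cpt}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Compose $F_{disc}$ with the full inclusion $\IndCoh_\m(\fX)\subset\IndCoh(\fX)$, and take the product over all blocks.
\end{proof}

\begin{remark}\label{rem:same}
In types (2) and (3), $X=\cV$ is the sheaf used in \cite{JNW}. In type (1) the two choices differ by the Morita equivalence between $R$ and $M_2(R)$. In type (4), the ideal $Y_3$ has relations $(b_1,-b_0)$ and $(d_1,-d_0)$, so $Y_3(1)$ is the module $Q^*$ of \cite[\S3.5]{JNW}, and $X$ is the sheaf $L_{-1}\oplus L_1\oplus Q$ used there. The shift by $1$ serves only to make this match.
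\end{remark}

\subsection{Abelian categories}

The Clifford description also gives an embedding of abelian categories for every non-Steinberg block. For the scalar block, \cite[\S5.4]{JNW} obtains this with the help of a computer calculation.

\begin{proposition}
If $\fB$ is not of Steinberg type, then the module underlying $\cV^*$ is projective over $E$. Consequently $\sigma\mapsto\cV^*\otimes_E\mathbf{V}(\sigma)$ is an exact fully faithful functor $\cC_\fB\to\QCoh(\fX)$.
\end{proposition}

\begin{proof}
Let $\lambda:E\to R$ take the coefficient of $uv$ in a basis $1,u,v,uv$ as in \S\ref{subsec:clifford}. The pairing $(x,y)\mapsto\lambda(xy)$ has Gram determinant $\pm1$, so $\Hom_R(E,R)\cong E$ as right $E$-modules. Let $M$ be a right $E$-module which is projective over $R$. The natural map $M\to\Hom_R(E,M)\cong M\otimes_RE$ is an $R$-split injection into a projective $E$-module, so its cokernel is again projective over $R$. Iterating, $M$ is an $n$-th syzygy for every $n$. Since $E$ has finite global dimension, $M$ is projective.

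This applies to $\cV^*=A^2$, which is free over $R$ by Theorem~\ref{thm:clifford}. So the functor is exact. It agrees with $F_{disc}$ on objects of finite length, and sends them to coherent sheaves. Full faithfulness on $\cC_\fB$ follows by taking filtered colimits.
\end{proof}

\end{document}
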